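\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hilbert spaces and the second numerical index]{A short proof of the characterization of Hilbert spaces by the second numerical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 46B20, 46C15, 47A12}
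\keywords{Banach space; numerical radius; second numerical index; skew-hermitian operator; one-unconditional basis}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Kim, Lee, Mart\'{\i}n and Mer\'{\i}: a real Banach space with a one-unconditional basis, non-trivial Lie algebra and second numerical index one is a Hilbert space. The proof uses only sign changes, plane rotations and three operators of rank at most two. It also shows that, for the non-Hilbert spaces in this class, the second numerical index is bounded away from one by an absolute constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a \textbf{real} Banach space, with unit sphere $S_X$, dual $X^*$ and algebra of bounded operators $\cL(X)$, and put
$$
\Pi(X):=\bigl\{(x,x^*)\in S_X\times S_{X^*}\,:\,x^*(x)=1\bigr\}.
$$
The \emph{numerical radius} is the seminorm on $\cL(X)$ defined by
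$$
v(T):=\sup\bigl\{|x^*(Tx)|\,:\,(x,x^*)\in\Pi(X)\bigr\};
$$
see \cite{B-D} for background. Its kernel $\cZ(X)$ is called the \emph{Lie algebra} of $X$, and the members of $\cZ(X)$ are the \emph{skew-hermitian} operators. One always has
$$
v(T)\leq\|T+\cZ(X)\|:=\inf\bigl\{\|T+S\|\,:\,S\in\cZ(X)\bigr\}\leq\|T\|.
$$
The \emph{numerical index} and the \emph{second numerical index} of $X$ measure how far these inequalities can be reversed:
\begin{align*}
n(X)&:=\max\bigl\{k\geq0\,:\,k\|T\|\leq v(T)\ \ \forall T\in\cL(X)\bigr\},\\
n'(X)&:=\max\bigl\{k\geq0\,:\,k\|T+\cZ(X)\|\leq v(T)\ \ \forall T\in\cL(X)\bigr\}.
\end{align*}

The second index is due to S.~K.~Kim, H.~J.~Lee, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KLMM}. Their main theorem \cite[Theorem~9.1]{KLMM} says that a space with a (possibly uncountable) one-unconditional basis, $\cZ(X)\neq\{0\}$ and $n'(X)=1$ is a Hilbert space. Their proof is the only one we know of, and our numbering and comments refer to its arXiv version. It starts from H.~Rosenthal's decomposition of $X$ as an absolute sum of Hilbert spaces \cite{Ros}. Two arguments with extremal sequences and strongly exposed points then show that certain coordinate planes of the outer space are exactly Euclidean. The conclusion is drawn from a lemma on such spaces, together with results on K\"othe duals and on the transfer of positive operators to absolute sums.

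The aim of this note is to show that much less is needed. We split off a single Hilbert component, $X=H\oplus Y$, and we do not try to identify the norm of the sum. Instead, two operators whose numerical radii are estimated in one line give
$$
\tfrac14\|h\|^2+\|y\|^2\leq\|h+y\|^2\leq4\|h\|^2+\|y\|^2\qquad(h\in H,\ y\in Y).
$$
The constants $1/4$ and $4$ are crude, but the coefficient of $\|y\|^2$ is $1$ on both sides. This alone prevents a norm-one, rank-one operator from $Y$ into $H$ from having numerical radius one, and so $Y=\{0\}$.

Two ingredients come from earlier work. Hilbert components go back to H.~Schneider and R.~Turner \cite{SchTur} and to N.~Kalton and G.~Wood \cite{KalWoo} in the complex case, and to Rosenthal \cite{Ros} in the real case. The two operators are reweighted forms of those in \cite[Example~5.6 and proof of Theorem~9.1]{KLMM}, and our estimate of their numerical radii is modelled on that example, which treats $\ell_1$- and $\ell_\infty$-sums. What is new is the choice of weights, which makes the estimate useful whatever the norm of $H\oplus Y$ may be, and the observation that the displayed inequalities suffice.

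Section~\ref{sect:known} contains the known facts that we need, all with proofs. The theorem is proved in section~\ref{sect:main}. In section~\ref{sect:gap} we read off a uniform gap below the value one, and we give an example which explains why we work with the whole of $Y$ rather than with one coordinate at a time. Two questions are posed in section~\ref{sect:problems}.

\vspace*{2ex}

Let us fix the remaining notation. We write $x^*\otimes z$ for the operator $x\mapsto x^*(x)z$. A \emph{one-unconditional basis} of $X$ is a family $\{e_i\}_{i\in\Gamma}$ in $S_X$, indexed by an arbitrary set, such that each $x\in X$ has a unique unconditionally convergent expansion $x=\sum_i x(i)e_i$, and such that multiplying the coefficients by scalars in $[-1,1]$ gives a convergent expansion of no larger norm. The coordinate functionals are denoted by $e_i^*$. An operator $T$ is determined by its \emph{entries} $e_i^*(Te_j)$. For $A\subset\Gamma$, the coordinate projection $P_A$ is a contraction, and each sign change $D_i=\Id-2P_{\{i\}}$ is an isometric involution. Finally, we put
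$$
J_{ij}=e_j^*\otimes e_i-e_i^*\otimes e_j .
$$
For $i\neq j$, the operator $\exp(tJ_{ij})$ rotates the coordinates $i,j$ through the angle $t$ and fixes the others.

\section{Some known results about the Lie algebra}\label{sect:known}

The first lemma is classical; see \cite[Theorem~1.4]{Ros-Lie} for (b).

\begin{lemma}\label{lem:basic}
Let $X$ be a Banach space and let $S\in\cZ(X)$.
\begin{enumerate}
\item[(a)] $USU^{-1}\in\cZ(X)$ for every onto isometry $U\in\cL(X)$.
\item[(b)] $\exp(tS)$ is an onto isometry for every $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). If $(x,x^*)\in\Pi(X)$, then $(U^{-1}x,U^*x^*)\in\Pi(X)$.

(b). For $(x,x^*)\in\Pi(X)$ and $t\in\R$ we have $\|x+tSx\|\geq x^*(x+tSx)=1$. Hence $\|(\Id+\frac tnS)^nx\|\geq\|x\|$ for all $x$ and $n$, and so $\|\exp(tS)x\|\geq\|x\|$. The same holds for the inverse $\exp(-tS)$.
\end{proof}

The second lemma is the small part of Rosenthal's theory \cite[\S3]{Ros} that we use. It has a direct proof.

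\begin{lemma}\label{lem:component}
Let $X$ have a one-unconditional basis $\{e_i\}_{i\in\Gamma}$ and suppose that $\cZ(X)\neq\{0\}$. Then there is a set $A\subset\Gamma$, containing two distinct indices which we label $1$ and $2$, such that the following hold for $H=P_A(X)$ and $Y=\ker P_A$.
\begin{enumerate}
\item[(a)] If $S\in\cZ(X)$, then $e_i^*(Se_j)=0$ whenever $i=j$ or exactly one of $i,j$ lies in $A$.
\item[(b)] $J_{12}\in\cZ(X)$.
\item[(c)] $H$ is a Hilbert space with orthonormal basis $\{e_i\}_{i\in A}$, and $\|h+y\|=\bigl\|\,\|h\|e_1+y\bigr\|$ for all $h\in H$ and $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $i\sim j$ if $J_{ij}\in\cZ(X)$. This relation is reflexive and symmetric. It is also transitive: if $i\sim j\sim l$ are distinct, then $U=\exp(\frac\pi2J_{ij})$ is an onto isometry and $J_{il}=UJ_{jl}U^{-1}\in\cZ(X)$, by Lemma~\ref{lem:basic}.

\emph{Claim. If $S\in\cZ(X)$ and $a=e_i^*(Se_j)\neq0$, then $i\neq j$ and $i\sim j$.}

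We have $i\neq j$ because $(e_i,e_i^*)\in\Pi(X)$. The map $S\mapsto\frac12(S-D_iSD_i)$ preserves $\cZ(X)$. It keeps the entries having exactly one index equal to $i$ and erases the rest. Applying it for $i$ and then for $j$, we obtain
$$
B=a\,e_j^*\otimes e_i+b\,e_i^*\otimes e_j\in\cZ(X),\qquad\text{where } b=e_j^*(Se_i).
$$
Now $Be_j=ae_i$, $B^2e_j=ab\,e_j$, and $\|\exp(tB)e_j\|=1$ for every $t$. If $ab\geq0$, the exponential series gives $|e_i^*(\exp(tB)e_j)|\geq|at|$, which is impossible for large $t$. So $ab=-\omega^2$ with $\omega>0$, and
$$
\exp(tB)e_j=\cos(\omega t)\,e_j+\frac a\omega\sin(\omega t)\,e_i .
$$
Taking $\omega t=\pi/2$ we get $|a|=\omega$. Thus $b=-a$ and $B=aJ_{ij}$, which proves the claim.

As $\cZ(X)\neq\{0\}$, the claim provides an equivalence class $A$ with at least two elements $1,2$, and (a) and (b) follow. To prove (c), let $h\in H$ be finitely supported and let $y\in Y$. For $i\in A\setminus\{1\}$, the rotations $\exp(tJ_{1i})$ are isometries fixing $y$, and one of them replaces the coordinates $(h(1),h(i))$ by $\bigl(\sqrt{h(1)^2+h(i)^2},0\bigr)$. After finitely many such rotations we arrive at
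$$
\|h+y\|=\Bigl\|\Bigl(\sum\nolimits_i h(i)^2\Bigr)^{1/2}e_1+y\Bigr\|.
$$
The case $y=0$ gives $\|h\|^2=\sum_i h(i)^2$, and (c) follows by density.
\end{proof}

For completeness, we also recall the easy converse of the main theorem.

\begin{proposition}[\mbox{\cite[Theorem~3.3]{KLMM}}]\label{prop:Hilbert}
If $H$ is a Hilbert space, then $n'(H)=1$.
\end{proposition}

\begin{proof}
For $T\in\cL(H)$, the operator $T-T^*$ has zero quadratic form, so it lies in $\cZ(H)$. As norm and numerical radius agree on selfadjoint operators, $\|T+\cZ(H)\|\leq\|\frac12(T+T^*)\|=v(T)$.
\end{proof}

\section{One-unconditional bases and second numerical index one}\label{sect:main}

\begin{theorem}[\mbox{\cite[Theorem~9.1]{KLMM}}]\label{thm:main}
Every real Banach space $X$ which has a one-unconditional basis and satisfies $\cZ(X)\neq\{0\}$ and $n'(X)=1$ is a Hilbert space.
\end{theorem}

The two indices agree when $\cZ(X)=\{0\}$, and Hilbert spaces of dimension at least two have non-trivial Lie algebra. So the theorem and Proposition~\ref{prop:Hilbert} give the characterization in the other form stated in \cite{KLMM}.

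\begin{corollary}
Let $X$ have a one-unconditional basis. If $n'(X)=1$ and $X$ is not a Hilbert space, then $n(X)=1$. In particular, $n(X)=0$ and $n'(X)=1$ if and only if $X$ is a Hilbert space of dimension at least two.
\end{corollary}

The proof of the theorem rests on the following lemma, in which no assumption is made on $n'(X)$.

\begin{lemma}\label{lem:operators}
Let $X=H\oplus Y$ be as in Lemma~\ref{lem:component}, let $z\in S_Y$, and let $y^*\in S_{X^*}$ vanish on $H$. Define
$$
T_1=\tfrac12\,e_1^*\otimes e_1+y^*\otimes e_2,\qquad
T_2=\tfrac12\,e_1^*\otimes e_1+e_2^*\otimes z,\qquad
T_3=y^*\otimes e_2 .
$$
\begin{enumerate}
\item[(a)] $\|T_m+\cZ(X)\|=\|T_m\|$ for $m=1,2,3$.
\item[(b)] $v(T_1)\leq1$ and $v(T_2)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Given $S\in\cZ(X)$, put $S'=\frac12(S+D_1SD_1)$. Each $T_m$ commutes with $D_1$, so $\|T_m+S'\|\leq\|T_m+S\|$. Let $P=P_A$ and $Q=P_{\{1\}\cup(\Gamma\setminus A)}$. Since $e_1^*(Se_1)=0$, the matrix of $S'$ is that of $S$ with row $1$ and column $1$ erased. Hence Lemma~\ref{lem:component}.a gives $PS'Q=QS'P=0$. It follows that
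$$
T_m=P(T_m+S')Q\quad(m=1,3),\qquad T_2=Q(T_2+S')P,
$$
and so $\|T_m\|\leq\|T_m+S'\|\leq\|T_m+S\|$.

(b). Let $(x,x^*)\in\Pi(X)$. As $e_1,e_2$ are orthonormal, the vectors $(x(1),x(2))$ and $(x^*(e_1),x^*(e_2))$ lie in the Euclidean unit disc. Their determinant is $-x^*(J_{12}x)=0$. So both are multiples of one unit vector $(c,s)$ by scalars in $[-1,1]$. Therefore, for $m=1,2$,
\begin{equation*}
|x^*(T_mx)|\leq\tfrac12c^2+|s|\leq\tfrac12c^2+\tfrac12(s^2+1)=1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=H\oplus Y$ as in Lemma~\ref{lem:component} and suppose that $Y\neq\{0\}$. As $n'(X)=1$, Lemma~\ref{lem:operators} shows that, for every choice of $z$ and $y^*$,
$$
\|T_1\|\leq1,\qquad\|T_2\|\leq1,\qquad v(T_3)=\|T_3\|=1 .
$$
Given $h\in H$ and $y\in Y\setminus\{0\}$, take $z=y/\|y\|$, and let $y^*$ be a norming functional for $y$ composed with $\Id-P_A$. Then
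$$
T_1\bigl(\|h\|e_1+y\bigr)=\tfrac12\|h\|e_1+\|y\|e_2,\qquad
T_2\bigl(2\|h\|e_1+\|y\|e_2\bigr)=\|h\|e_1+y .
$$
By Lemma~\ref{lem:component}.c, this gives
\begin{equation}\label{eq:key}
\tfrac14\|h\|^2+\|y\|^2\leq\|h+y\|^2\leq4\|h\|^2+\|y\|^2\qquad(h\in H,\ y\in Y),
\end{equation}
the case $y=0$ being trivial.

Now fix any $y^*$. Since $v(T_3)=1$ and $|x^*(T_3(h+y))|\leq\|y\|\,|x^*(e_2)|$, there are pairs $(h_n+y_n,x_n^*)\in\Pi(X)$, with $h_n\in H$ and $y_n\in Y$, such that $\|y_n\|\to1$ and $|x_n^*(e_2)|\to1$. The left inequality in \eqref{eq:key} forces $h_n\to0$, so $x_n^*(y_n)\to1$. The right inequality gives
$$
x_n^*(y_n)+\tfrac14|x_n^*(e_2)|\leq\max_{\pm}\bigl\|y_n\pm\tfrac14e_2\bigr\|\leq\sqrt{5/4}.
$$
In the limit we get $5/4\leq\sqrt{5/4}$, which is false. Hence $Y=\{0\}$ and $X=H$.
\end{proof}

\section{A uniform gap and an example}\label{sect:gap}

The proof above ends with room to spare, so it gives a quantitative statement. We have not tried to optimize the constant.

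\begin{proposition}\label{prop:gap}
Let $X$ have a one-unconditional basis and $\cZ(X)\neq\{0\}$. If $X$ is not a Hilbert space, then $n'(X)\leq0.999$.
\end{proposition}

\begin{proof}
Put $k=0.999$ and suppose that $n'(X)>k$. We have $Y\neq\{0\}$, and Lemma~\ref{lem:operators} now gives $\|T_1\|,\|T_2\|\leq1/k$ and $v(T_3)>k$. In place of \eqref{eq:key} we obtain
$$
k^2\bigl(\tfrac14\|h\|^2+\|y\|^2\bigr)\leq\|h+y\|^2\leq k^{-2}\bigl(4\|h\|^2+\|y\|^2\bigr).
$$
Choose $(h+y,x^*)\in\Pi(X)$ with $\|y\|>k$ and $|x^*(e_2)|>k$. Then $\|h\|\leq2\sqrt{k^{-2}-k^2}<0.127$, and we reach the contradiction
\begin{equation*}
1.122<1-\|h\|+\frac k4\leq x^*(y)+\frac14|x^*(e_2)|\leq\frac{\sqrt{5/4}}{k}<1.12.\qedhere
\end{equation*}
\end{proof}

Every three-dimensional space with numerical index zero is an absolute sum of $\R$ and the Euclidean plane \cite[Corollary~2.5]{MaMeRo}. So Proposition~\ref{prop:gap} extends to all dimensions the three-dimensional gap found in \cite[Proposition~8.9]{KLMM}, with an explicit constant.

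It matters that \eqref{eq:key} holds for every $y\in Y$. In infinite dimension, knowing the norm on coordinate planes is not enough to control the numerical radius of a rank-one operator.

\begin{example}
{\slshape There is a space with a one-unconditional basis $\{e_j\}_{j\geq1}$ in which $e_1,e_j$ are orthonormal vectors of a Euclidean plane for every $j\geq2$, and yet $v(e_1^*\otimes e_2)=1$.}
\end{example}

\begin{proof}
Give $\ell_1$ the equivalent norm
$$
\|x\|=\max\Bigl\{\sup_{j\geq2}\sqrt{x(1)^2+x(j)^2},\ \sum_{j\geq2}|x(j)|\Bigr\},
$$
which is Euclidean on each of these planes. Let $x^*(x)=\sum_{j\geq2}x(j)$ and $x_n=\sqrt{1-n^{-2}}\,e_1+\frac1n\sum_{j=2}^{n+1}e_j$. Then $(x_n,x^*)\in\Pi(X)$ and $x^*\bigl((e_1^*\otimes e_2)x_n\bigr)=\sqrt{1-n^{-2}}\to1$.
\end{proof}

Thus \cite[Lemma~9.6]{KLMM}, which asserts that $v(e_1^*\otimes e_2)<1$ in this situation, does not hold in infinite dimension as stated in the arXiv version. The trouble lies in the exchange of limit and sum at the end of its proof. We have not compared this with the journal version. The proof in section~\ref{sect:main} makes no use of that lemma.

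\section{Some open problems}\label{sect:problems}

The constant in Proposition~\ref{prop:gap} cannot be smaller than $1/2$, by \cite[Example~5.8]{KLMM}.

\begin{problem}
What is the best constant in Proposition~\ref{prop:gap}?
\end{problem}

Our argument depends on the basis to produce the splitting $X=H\oplus Y$, and so it leaves the following question untouched.

\begin{problem}[\mbox{\cite[Problem~10.5]{KLMM}}]
Must a real Banach space with $n(X)=0$ and $n'(X)=1$ be a Hilbert space, if no basis is assumed?
\end{problem}

\end{document}
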